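# Irreducible Hadronic Energy Release in Supergravity with a Gravitino LSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study supergravity models in which a slepton or sneutrino freezes out and later decays to a stable gravitino. Existing hadronic BBN constraints on these models are computed for chosen neutralino and chargino spectra. We derive a lower bound on the hadronic energy release that holds for all such spectra. It applies for any gravitino mass and for real or virtual gauge bosons, and it is the best bound that follows from the spin of the exchanged particles alone. Gaugino exchange can interfere destructively, so the heavy-gaugino result is not itself a lower bound. For a thermal sneutrino, a light gravitino and a reference BBN limit of $10^{-14}$ GeV, heavy gauginos give $m_{\tilde\nu}\lesssim320$ GeV, and no choice of exchanged particles relaxes this beyond about 400 GeV.

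## I. INTRODUCTION

If the gravitino is the lightest supersymmetric particle (LSP), the next-lightest one (NLSP) can survive until Big Bang nucleosynthesis (BBN) or later. Feng, Su and Takayama [1] showed that a thermal NLSP abundance then leads to upper bounds on superpartner masses, often set by hadronic decays. For sfermion NLSPs they used the three-body widths of Ref. [2] with $\mu_H=M_2=2M_1=4m_{\rm NLSP}$. They estimated the hadronic energy as one third of the mass splitting and the four-body branching fraction as $10^{-6}$. The dependence on the spectrum was left open.

Later work replaced these estimates by numerical calculations. Steffen [3] computed the four-body slepton decay for a pure bino with $m_{\tilde B}=1.1\,m_{\tilde\tau}$. Kanzaki et al. [4] treated sneutrinos with unmixed gauginos; see also Ref. [5]. Roszkowski et al. [6] computed the sneutrino hadronic energy in scans of two models. The BBN limits themselves have been refined repeatedly [7–9], and general neutralino NLSPs were treated in Ref. [10].

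Each of these sfermion analyses constrains the spectra that it samples. Reference [2] argued that gaugino exchange does not interfere with the other diagrams for real couplings, which would rule out cancellations. We find that it does interfere, and that it can lower the rate.

In this work we determine how far the rate can fall. A virtual neutralino or chargino can shift only six of the twelve helicity amplitudes, each by a known function of angle. Minimizing over these shifts gives our main result, Eq. (12). It is a lower bound on the hadronic branching fraction, the energy release, or any other positively weighted rate. It contains no neutralino, chargino, squark or Higgs masses, mixings or phases. The resulting exclusion is less tight than one computed at a typical benchmark, but it holds for all spectra at once.

The closest analytic results known to us are the rates for $\tilde\tau\to\tau\gamma\tilde G$ with a real photon [11,12]. Our method uses the helicity formalism of Jacob and Wick [13]. The separation of fixed pole terms from model-dependent terms is in the spirit of Low's theorem [14].

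## II. LATE DECAYS

The NLSP is a right-handed slepton or a sneutrino of mass $m$. We write $w\equiv m_{\tilde G}$ and $\Delta m=m-w$. The two-body width and lepton energy are

$$\Gamma_2=\frac{(m^2-w^2)^4}{48\pi M_*^2w^2m^3},\qquad E_0=\frac{m^2-w^2}{2m},\tag{1}$$

where $M_*$ is the reduced Planck mass.

We assume $R$-parity and the standard model gauge group, and we work at leading order in the electroweak couplings. Lepton masses and left–right slepton mixing are neglected. The number and properties of the neutralinos, charginos, squarks and Higgs bosons are arbitrary.

### A. Gauge Boson Emission

For an on-shell gravitino, the supergravity coupling [15] reduces to $-(\sqrt2/M_*)\,\bar l P_R\psi^\nu D_\nu\tilde f+{\rm h.c.}$ We take a left-handed lepton; the right-handed case is its mirror image.

Consider $\tilde f(P)\to{\rm lepton}(l)+V(k)+\tilde G(p)$, where $V$ produces hadrons of invariant mass $\mu=\sqrt{k^2}$. Define

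$$Q=l+k,\quad s=(p+k)^2,\quad t=Q^2,\quad u=(p+l)^2,\quad D=m'^2-u .$$

Here $m'$ is the mass of the sfermion left after $V$ is emitted. It equals $m$ for $\gamma$ and $Z$ emission. For $W$ emission from a sneutrino, $m'^2=m^2+m_W^2|\cos2\beta|$. We set $h=1+(m'^2-m^2)/\mu^2$.

Emission from the lepton, the sfermion and the contact vertex gives

$$\mathcal M=\frac{\sqrt2\,g_V}{M_*}\,\bar uP_R\left[\frac{\not\!\epsilon\not\!Q\;Q\cdot\psi}{t}-\frac{2P\cdot\epsilon\;l\cdot\psi}{D}-\epsilon\cdot\psi\right],\tag{2}$$

where $g_V$ is the gauge coupling of the sfermion. The conversion of $V$ to hadrons replaces $g_V^2$ by $\int d\mu^2\rho(\mu^2)$, with

$$\rho(\mu^2)=\frac{\mu^2}{8\pi^2}\sum_q\left|\sum_V\frac{g_Vg_V^q}{\mu^2-m_V^2+im_V\Gamma_V}\right|^2\tag{3}$$

for massless quarks. The sum over $q$ runs over flavors and chiralities. Neutral and charged currents are treated separately and their rates are added.

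We evaluate Eq. (2) in the gravitino rest frame. Take $k=(\omega,0,0,\kappa)$ and $k_\pm=\omega\pm\kappa$. Put the lepton in the $xz$ plane, with $a=l^0+l^3$ and $b=l^0-l^3$. Then

$$s=w^2+\mu^2+2w\omega,\qquad t=\mu^2+ak_-+bk_+,\qquad u=w^2+w(a+b).$$

The lepton spinor is $\xi^\dagger=(-\sqrt b,\sqrt a)$, and the gravitino is $\sqrt w$ times a unit vector-spinor $\vec\eta_S$. Up to a phase, $\mathcal M=g_V\sqrt{2w}\,A_{\lambda S}/M_*$, where

$$A_{\lambda S}=\xi^\dagger\left[\frac{(\epsilon_\lambda\cdot\bar\sigma)(Q\cdot\sigma)\,\vec Q\cdot\vec\eta_S}{t}-\frac{2P\cdot\epsilon_\lambda\;\vec l\cdot\vec\eta_S}{D}-\vec\epsilon_\lambda\cdot\vec\eta_S\right].\tag{4}$$

The labels $\lambda$ and $S$ give the $J_z$ of the wave functions $\epsilon$ and $\eta$. Explicitly, $\epsilon_\pm=\mp(0,1,\pm i,0)/\sqrt2$ and $\epsilon_0=(\kappa,0,0,\omega)/\mu$, while

$$\vec\eta_{3/2}=\vec\epsilon_+\!\uparrow,\qquad \vec\eta_{1/2}=\tfrac1{\sqrt3}\,\vec\epsilon_+\!\downarrow+\sqrt{\tfrac23}\,\hat z\uparrow .$$

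The states with $S<0$ follow from $\vec\epsilon_+\to\vec\epsilon_-$ and $\uparrow\leftrightarrow\downarrow$.

With $\varrho=bk_+-ak_-$, the matrix products in Eq. (4) are

$$\begin{aligned}
\xi^\dagger(\epsilon_+\cdot\bar\sigma)(Q\cdot\sigma)&=\sqrt{2b}\,\big(-\sqrt{ab},\ a+k_+\big), & 2P\cdot\epsilon_+&=\sqrt{2ab},\\
\xi^\dagger(\epsilon_0\cdot\bar\sigma)(Q\cdot\sigma)&=\big(-\sqrt b\,(\varrho+\mu^2),\ \sqrt a\,(\varrho-\mu^2)\big)/\mu, & 2P\cdot\epsilon_0&=(\varrho+2w\kappa)/\mu .
\end{aligned}$$

Define $K=1/t-1/D$ and $N=(hk_++2w)/D$. Using $\varrho+\mu^2=t-2ak_-$ and $\varrho+2w\kappa=D-k_-(2a+ND)$, we obtain

$$\begin{aligned}
A_{+,3/2}&=ab\sqrt b\;K,\\
A_{+,1/2}&=-b\sqrt{a/3}\,\big[(2a-b)K+(\omega+3\kappa)/t\big],\\
A_{0,3/2}&=-\sqrt{2a}\;b\,(\mu/k_+)\,\big[aK-N/2\big],\\
A_{+,-1/2}&=\sqrt{b/3}\,\Big[a(a-2b)K+\frac{a(\omega+3\kappa)+k_+(2\kappa-b)}{t}-1\Big],\\
A_{0,1/2}&=\sqrt{2b/3}\,(\mu/k_+)\Big[1+\frac{a(\omega+3\kappa)}{t}+(2a-b)(aK-N/2)\Big],\\
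A_{+,-3/2}&=\sqrt a\,\big[abK+bk_+/t+1\big].
\end{aligned}\tag{5}$$

A rotation by $\pi$ about the $x$ axis gives the other six amplitudes. Up to a sign, $A_{-\lambda,-S}$ is $A_{\lambda S}$ with $a\leftrightarrow b$ and $\kappa\to-\kappa$.

As a check, take $\mu=w=h=b=1$, $a=4$ and $\omega=5/4$. Equation (5) gives $\sum A^2=39.696$. Summing Eq. (4) directly with $-g^{\mu\nu}$ and the spin-3/2 projector $\delta^{ij}-\sigma^i\sigma^j/3$ gives the same value.

At fixed $s$, the lepton direction is described by $z\in[0,1]$:

$$a=\frac{(m^2-s)z}{w+k_-},\qquad b=\frac{(m^2-s)(1-z)}{w+k_+}.\tag{6}$$

The phase space is

$$d\Gamma=\frac{\sum|\mathcal M|^2}{256\pi^3m^3}\,ds\,du,\qquad ds\,du=\frac{4w^2\kappa(m^2-s)}{s}\,d\omega\,dz.\tag{7}$$

### B. Neutralino and Chargino Exchange

To classify the tree diagrams, follow the $R$-odd line from the NLSP to the gravitino. There are two possibilities.

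1. The line remains a sfermion up to the gravitino vertex. The quark pair then comes from a gauge boson, as in Eq. (2), or from a Higgs boson.
2. The line becomes a neutralino or chargino $\chi$ at the vertex that emits the lepton. A spin-1/2 field cannot turn into an on-shell spin-3/2 state without emitting something. At this order there is only one quark pair, so it must come from the $\chi$ line.

The sfermion–lepton–$\chi$ vertex has no derivatives. The sum of all diagrams of the second kind therefore has the form $\xi^\dagger B$, where the spinor $B$ depends only on the gravitino and the hadrons. It does not depend on the lepton direction. This holds whether $\chi$ decays through gauge bosons, Higgs bosons or squarks.

Now decompose the hadronic states of mass $\mu$ into orthonormal angular momentum multiplets. Different multiplets do not interfere in any rate that is differential only in $s$, $u$ and $\mu$. We keep the spin-1 multiplets, labeled by $n$. Dropping the others, which include all Higgs emission from the sfermion, can only lower the rate.

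For given $n$, $\lambda$ and $S$, the spinor $B$ has $J_z=\lambda+S$. It therefore has only an upper component if $\lambda+S=1/2$ and only a lower one if $\lambda+S=-1/2$. Otherwise it vanishes. The complete amplitude is thus proportional to

$$c_nA_{\lambda S}+d_{n\lambda S}(s,\mu^2)\,\phi_{\lambda S},\qquad
\phi_{\lambda S}=\begin{cases}\sqrt b,&\lambda+S=+\tfrac12,\\ \sqrt a,&\lambda+S=-\tfrac12,\\ 0,&|\lambda+S|\ge\tfrac32 .\end{cases}\tag{8}$$

Here $c_n$ is the overlap of the multiplet with the gauge currents, normalized so that $\sum_n|c_n|^2=\rho$. All dependence on the exchanged superpartners lies in the complex numbers $d_{n\lambda S}$, and these are independent of $z$.

### C. Minimal Hadronic Energy Release

Let $W(s,u,\mu^2)$ be any positive weight, and write $\langle X\rangle=\int_0^1dz\,X$. For real $A$ and $\phi$ and any complex $c$ and $d$,

$$\langle W|cA+d\phi|^2\rangle=|c|^2\left[\langle WA^2\rangle-\frac{\langle W\phi A\rangle^2}{\langle W\phi^2\rangle}\right]+\langle W\phi^2\rangle\left|d+c\,\frac{\langle W\phi A\rangle}{\langle W\phi^2\rangle}\right|^2.\tag{9}$$

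The last term is non-negative. We drop it, sum over $n$, $\lambda$ and $S$, and define

$$I_W=\sum_{\lambda,S}\langle WA_{\lambda S}^2\rangle-\sum_{|\lambda+S|=1/2}\frac{\langle W\phi_{\lambda S}A_{\lambda S}\rangle^2}{\langle W\phi_{\lambda S}^2\rangle},\tag{10}$$

$$F_W(\mu)=\frac{12\,w^5}{(m^2-w^2)^4}\int_\mu^{(m^2-w^2-\mu^2)/2w}d\omega\;\frac{\kappa\,(m^2-s)}{s}\,I_W .\tag{11}$$

Equations (1) and (7) then give, for every spectrum,

$$\boxed{\ \frac1{\Gamma_2}\int W\,d\Gamma_{\rm had}\ \ge\ \frac1{8\pi^2}\int_0^{(\Delta m)^2}d\mu^2\,\rho(\mu^2)\,F_W(\mu)\ }\tag{12}$$

The bound is strictly positive, because $A_{+,3/2}$ is untouched by the subtraction and $K>0$.

Equality holds when the $d_{n\lambda S}$ make the last term of Eq. (9) vanish and no other hadronic states are produced. The bound therefore cannot be improved without further information about the spin-1/2 sector. We do not claim that a spectrum of the minimal supersymmetric standard model (MSSM) attains it at finite masses.

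The choice $W=1$ bounds the branching fraction $B_{\rm had}$, including the four-body decays below the $W$ and $Z$ thresholds. The choice $W=\mu$ bounds the quantity used in Ref. [3].

From here on we use the hadronic energy in the NLSP frame, in units of $E_0$:

$$W=\frac{m^2+\mu^2-u}{m^2-w^2}.$$

We call the corresponding function $F_W\equiv G$. In the notation of Ref. [1],

$$\epsilon_{\rm had}B_{\rm had}\ \ge\ \frac{E_0}{8\pi^2}\int d\mu^2\,\rho(\mu^2)\,G(\mu).\tag{13}$$

Omitting the subtraction in Eq. (10) gives the result for decoupled neutralinos and charginos, which we call $G_\infty$. We now evaluate both functions in the two extreme mass regimes. In both, we define $L=\ln(4E_0^2/\mu^2)$.

### D. Light Gravitino

Set $m=1$ and let $w\to0$ at fixed $s$, $u$ and $\mu$. Define

$$\sigma=s-\mu^2,\qquad \Phi=st-\mu^2,\qquad x=1+\mu^2-u.$$

In this limit $k_+\to\sigma/w$, $k_-\to w\mu^2/\sigma$, $a\to u/w$ and $b\to w\Phi/\sigma^2$. Only the amplitudes with $S=-1/2$ grow as $w^{-3/2}$. For $\lambda=+,-,0$, the limits of $3w^3A^2$ are $\Phi f_1^2$, $\Phi f_2^2$ and $2\mu^2uf_3^2$, where

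$$f_1=\frac1\sigma\left[\frac{(1-t)^2}{t}-\frac{u^2}{D}\right],\qquad f_2=f_1+1-\frac1t,\qquad f_3=f_1-\frac{hu}{2D}.$$

Hence

$$G=\int_{\mu^2}^1ds\int_0^{\sigma(1-s)/s}du\;x\Big\{\Phi\big[(f_1-\bar f_1)^2+f_2^2\big]+2\mu^2u\,(f_3-\bar f_3)^2\Big\}.\tag{14}$$

Here $\bar f_1$ and $\bar f_3$ are averages over $u$ with weights $x\Phi$ and $xu$. Setting them to zero gives $G_\infty$.

For $h=1$ we have $f_1=1/(tD)-1$ and $f_2=u/(tD)$. At fixed $x$, the variable $t$ runs between the zeros $(x\pm v)/2$ of $\Phi$, where $v=\sqrt{x^2-4\mu^2}$. Integration over $t$ gives

$$\frac1x\frac{dG_\infty}{dx}=\left[\frac{1+u^2}{D}+3\mu^2\right]\ln\frac{x+v}{x-v}+v\left[\frac{v^2}6-\frac xD-\frac{2(1-u+u^2)}{D^2}+\frac{\mu^2u(1+D)^2}{2D^2}\right]\tag{15}$$

for $2\mu<x<1+\mu^2$. As $\mu\to0$, the integral of Eq. (15) tends to $\frac43L-\frac{467}{90}$.

In the same limit the subtraction involving $f_3$ vanishes, since it is $\mu^2$ times logarithms. If $f_1$ is replaced by $1/(tD)-C(s)$, the integral becomes $\frac43L-\frac{44}9+c$, with

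$$c=\int_0^1ds\;s(1-s)\Big[-2C+\tfrac16(1-s)(2+s)\,C^2\Big].\tag{16}$$

Decoupling corresponds to $C=1$ and $c=-3/10$. The minimum is at $C=6/[(1-s)(2+s)]$. Therefore

$$G_\infty\to\tfrac43L-\tfrac{467}{90},\qquad G\to\tfrac43L-\tfrac{98}9+12\ln\tfrac32 .\tag{17}$$

The MSSM can fall between these two values. Take a sneutrino with $M_1=M_2=M$ and heavy Higgsinos. Gaugino exchange adds

$$\frac{(\not\!p+\not\!k+M)(\not\!k\;\epsilon\cdot\psi-\not\!\epsilon\;k\cdot\psi)}{s-M^2}\tag{18}$$

to the bracket in Eq. (2).

Supercurrent conservation confirms the relative phase. Set $\mu=w=M=0$ and replace $\psi^\nu$ by $p^\nu v_G$, where $v_G$ is the goldstino spinor. The bracket in Eq. (2) then gives a term proportional to $m^2$, plus $-\frac12\!\not\!\epsilon\!\not\!k\,v_G$. Equation (18) gives $+\frac12\!\not\!\epsilon\!\not\!k\,v_G$. The two cancel, as they must, because the goldstino amplitude is proportional to the soft masses. The diagrams therefore interfere for real couplings.

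Using the spinors of Sec. II A, Eq. (18) shifts $f_1$ by $-\sigma/(M^2-s)$. It also adds an opposite-helicity term $u\sigma^2M^2/(M^2-s)^2$ to the braces of the unsubtracted Eq. (14). For $\mu\to0$ this means $C=M^2/(M^2-s)$, and the extra term adds

$$\int_0^1ds\,\frac{M^2s^2(1-s)^2(1+2s)}{6(M^2-s)^2}$$

to $c$. The total is $c=-\frac3{10}-\frac{23}{180}\,m^2/M^2+\dots$ for large $M$, and $c=-\frac{23}{36}$ for $M\to m$. Both lie below the decoupled value and above the minimum $-1.13$.

### E. Nearly Degenerate Gravitino

Let $w\to\infty$ at fixed $\Delta\equiv\Delta m$, and write $E=\Delta-\omega$. Then $K\to1/t$, $N\to1/\omega$, $a=2Ez$ and $b=2E(1-z)$. The weight $\omega/\Delta$ does not depend on $z$, so

$$G=\frac3{2\Delta^5}\int_\mu^\Delta d\omega\;\kappa E\omega\,I_1,\tag{19}$$

where $I_1$ is Eq. (10) with $W=1$.

All angular integrals are elementary. With $t_\pm=\mu^2+2Ek_\pm$ and $J_n=\langle b^n/t\rangle$,

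$$J_0=\frac{\ln(t_+/t_-)}{4E\kappa},\qquad J_{n+1}=\frac1{2\kappa}\left[\frac{(2E)^n}{n+1}-t_-J_n\right].$$

The unsubtracted part is $G_\infty=3\Delta^{-5}\int d\omega\,\kappa EH$, with

$$\begin{aligned}H={}&\Big[\tfrac43\Delta^2(\Delta^2+E^2+2\mu^2)+\tfrac12\mu^4\Big]J_0-\frac{4\Delta^3\omega}{3(\mu^2+4E\Delta)}\\&+\tfrac73E\omega-\frac{2E^3}{3\omega}-\tfrac43\omega(\omega+\Delta)-2\Delta E-\tfrac12\mu^2 .\end{aligned}\tag{20}$$

As $\mu\to0$, the two longitudinal projections in Eq. (10) vanish. The other four values of $|\langle\phi A\rangle|/\langle\phi^2\rangle$ become

$$\frac{2\omega}{\sqrt3E},\qquad\frac{2+E/\omega}{\sqrt3},\qquad1+\frac E{3\omega},\qquad2+\frac{2E}{3\omega}.$$

Since $\langle\phi^2\rangle=E$, they subtract $\frac32\left(\frac4{15}+\frac8{45}+\frac49\right)=\frac43$ from Eq. (19). Integrating Eq. (20) in the same limit gives

$$G_\infty\to\tfrac43L-\tfrac{88}{15},\qquad G\to\tfrac43L-\tfrac{36}5 .\tag{21}$$

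In both regimes $G/G_\infty\to1$ as $L\to\infty$. The MSSM attains $G_\infty$ when its gauginos are heavy, so the bound is asymptotically sharp within the MSSM as well.

## III. THERMAL RELIC DENSITIES

We normalize the NLSP abundance $Y$ to the entropy density. It is smaller than the $Y_{\rm NLSP}$ of Ref. [1] by a factor of 7.0. For sneutrinos we use the estimate [16]

$$Y_{\tilde\nu}\simeq2\times10^{-14}\left[\frac m{100~{\rm GeV}}\right],\tag{22}$$

which is also the one adopted in Refs. [1,4,5].

Equation (22) is an input. Resonances and co-annihilation can change it, and Eq. (12) says nothing about those effects. The bounds on $\epsilon_{\rm had}B_{\rm had}$ below may be combined with any other abundance.

## IV. CONSTRAINTS

Following Ref. [1], we write the hadronic BBN constraint as

$$\xi_{\rm had}\equiv\epsilon_{\rm had}B_{\rm had}Y<\xi_{\max}(\tau),\tag{23}$$

where $\tau$ is the NLSP lifetime. This form is approximate, because the nuclear yields also depend on the hadron spectrum.

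We do not rederive $\xi_{\max}$. Reference [17] summarizes the strongest sneutrino limit as $mY\lesssim10^{-11}$ GeV for $B_{\rm had}=10^{-3}$ and $m=100$ GeV. We accordingly take $\xi_{\max}=10^{-14}$ GeV as an order-of-magnitude reference value. The limit is much weaker for $\tau\lesssim10^2$ s, and its lifetime dependence is given in Refs. [7–9]. Our mass bounds are conditional on Eq. (23) and this reference value.

## V. RESULTS

Table I gives $G$ and $G_\infty$ at finite masses.

**Table I.** The lower bound $G$ and the decoupled value $G_\infty$, for $h=1$.

| Regime | $\Delta m/\mu$ | $G$ | $G_\infty$ |
|---|---|---|---|
| $w\ll m$ | 3 | 0.030 | 0.16 |
| | 4 | 0.11 | 0.37 |
| | 6 | 0.37 | 0.85 |
| | 10 | 0.99 | 1.7 |
| $\Delta m\ll m$ | 2 | 0.018 | 0.14 |
| | 3 | 0.12 | 0.49 |
| | 4 | 0.30 | 0.86 |

The entries were evaluated by hand with Gauss–Legendre rules. For Eq. (14) we used three points in $\ln t$ and four in $s$. For Eq. (19) we used exact angular integrals and the positive nodes of the six-point rule in ${\rm arccosh}(\omega/\mu)$.

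These numbers are not rigorous enclosures. Independent integration of Eq. (15) at $m/\mu=3$ and 10 reproduces $G_\infty$ to better than 1%, and we expect the other entries to be accurate to a few percent.

For $W$ emission at large $\tan\beta$ one has $h=2$. This gives $G=0.031$ and $0.37$ at $m/\mu=3$ and 6, so we use the same table for $W$ and $Z$ bosons. The parameter $h$ drops out in the degenerate limit.

### A. Slepton NLSP

For a right-handed slepton, $\rho$ contains photon exchange, $Z$ exchange and their interference. The $Z$ pole contributes $2.6\times10^{-4}E_0\,G(m_Z)$ to the right side of Eq. (13). Well below the pole, the contribution is

$$E_0\,\frac{\alpha^2}{6\pi^2}\int_{\mu_0^2}\frac{d\mu^2}{\mu^2}\,R(\mu^2)\,G(\mu).\tag{24}$$

Here $R$ is the measured $e^+e^-$ hadronic ratio, and $\mu_0\simeq2$ GeV is the nucleon pair threshold used in Ref. [3].

For constant $R$, the leading term of Eq. (24) is $E_0\alpha^2RL_0^2/9\pi^2$, where $L_0=\ln(4E_0^2/\mu_0^2)$. By Eqs. (17) and (21), superpartner exchange can reduce this only by a fraction of order $1/L_0$. The photon contribution, whose importance was found in Ref. [3] for one bino mass, is thus present for every spectrum.

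This matters mainly for lifetimes below a few thousand seconds. At longer lifetimes, catalysis by the charged slepton gives a separate strong constraint [18].

### B. Sneutrino NLSP

For sneutrinos, $g_W^2=0.213$ and $g_Z^2=0.137$. In the narrow-width approximation, with hadronic branching fractions 0.674 and 0.699, Eq. (13) becomes

$$\epsilon_{\rm had}B_{\rm had}\ \ge\ 10^{-3}E_0\,\big[\,1.82\,G(m_W)+1.21\,G(m_Z)\,\big].\tag{25}$$

Table II follows by interpolating Table I.

**Table II.** Sneutrino NLSP with a light gravitino. All entries are in GeV, and the last column uses Eq. (22).

| $m$ | Minimum $\epsilon_{\rm had}B_{\rm had}$ | Decoupled $\epsilon_{\rm had}B_{\rm had}$ | Minimum $\xi_{\rm had}$ |
|---|---|---|---|
| 320 | 0.043 | 0.16 | $2.8\times10^{-15}$ |
| 400 | 0.12 | 0.33 | $9.5\times10^{-15}$ |
| 480 | 0.24 | 0.56 | $2.3\times10^{-14}$ |
| 800 | 1.1 | 1.9 | $1.8\times10^{-13}$ |

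At lifetimes for which $\xi_{\max}=10^{-14}$ GeV, decoupled gauginos give $m\lesssim320$ GeV. For arbitrary exchanged particles we obtain

$$m_{\tilde\nu}\lesssim400~{\rm GeV}.\tag{26}$$

The energy release rises steeply with mass, so this result depends only weakly on the BBN input. Changing $\xi_{\max}/Y$ by a factor of three in either direction moves it between about 330 and 510 GeV.

The light-gravitino approximation is appropriate here. At $m=400$ GeV, lifetimes of $10^3$–$10^5$ s correspond to $w\simeq4$–$40$ GeV.

For nearly degenerate spectra, Eq. (25) gives $\epsilon_{\rm had}B_{\rm had}\gtrsim0.07$ GeV at $\Delta m=240$ GeV and $\gtrsim0.25$ GeV at $\Delta m=320$ GeV. These values are independent of the overall mass scale, up to corrections of relative order $\Delta m/m$. Between the two regimes, Eq. (12) applies without any expansion in masses.

## VI. IMPLICATIONS FOR COLLIDER PHYSICS

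A collider could measure the NLSP mass while leaving heavier neutralinos and charginos unobserved. Equation (12) shows that the minimum hadronic energy per decay is then already fixed for each gravitino mass. BBN converts it into an upper bound on the NLSP abundance, with no assumption about the unseen states.

For trapped sleptons, the lifetime determines $w$ through Eq. (1). Equation (12) then predicts a minimum hadronic rate in any bin of $s$, $u$ and $\mu$. Within our assumptions, a smaller measured rate would exclude the gravitino as the decay product.

## VII. SUMMARY AND OUTLOOK

We have obtained the helicity amplitudes for sfermion decay to a gravitino, a lepton and a real or virtual gauge boson in closed form. They yield a lower bound on the hadronic energy release that is independent of the neutralino, chargino, squark and Higgs sectors. This removes the benchmark dependence from the decay calculation behind the hadronic mass bounds of Ref. [1] and later analyses. For a light gravitino and a given sneutrino abundance, superpartner exchange can relax the sneutrino mass bound by at most about a quarter relative to decoupled gauginos.

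Two extensions remain. Left–right mixing would add a second sfermion pole to Eq. (2), while leaving the angular momentum argument intact. A full nuclear calculation based on Eq. (5) would replace the reference value of Sec. IV by a lifetime-dependent exclusion contour.
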